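\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amssymb,enumerate,url}

\newcommand{\defi}[1]{\emph{#1}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calW}{\mathcal{W}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Tiling space with several tetrahedra, and with one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that there is an integer $k$ for which no algorithm can decide whether $k$ given tetrahedra with integer vertices tile $\R^3$. Thus tiling is undecidable even for convex tiles whose total number of faces is bounded. For a single tetrahedron, the case going back to Aristotle, we confine all solutions to a finite, computable union of one-parameter families and isolated shapes. The proof shows also that there is no two-parameter family of tetrahedra of Dehn invariant zero. Tilings are not assumed to be periodic or face-to-face.
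\end{abstract}

\maketitle

\section{Introduction}

\subsection{Several tetrahedra}

Say that a finite list of polyhedra \defi{tiles space} if $\R^3$ is a union of congruent copies of its members having disjoint interiors. Reflections are allowed, a member may go unused, and a face of one tile may meet many other tiles.

The question of which tetrahedra tile space has been open since antiquity \cite{Sen}. Kedlaya, Kolpakov, Poonen, and Rubinstein \cite{KKPR} classified a natural set of candidates, the tetrahedra whose dihedral angles lie in $\Q\pi$: these form two one-parameter families and $59$ sporadic examples. A list of $k$ tetrahedra has only $6k$ parameters, so one may hope that for each $k$ the lists that tile admit a similar finite description. Our main theorem rules this out.

\begin{theorem}\label{T:main}
There is an integer $k$ such that no algorithm decides whether $k$ given tetrahedra with vertices in $\Z^3$ tile space. The same holds if only translations are allowed.
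\end{theorem}

The complexity is visible along a single line in the parameter space.

\begin{theorem}\label{T:line}
Let $K$ be a recursively enumerable set of positive integers. There exist $N_0$ and a finite list $\calS(t)$ of tetrahedra, whose vertices are affine functions of $t$, such that for every integer $N\ge N_0$,
\[
\calS(N) \textup{ tiles space} \iff N\notin K.
\]
All but $32$ members of the list are independent of $t$.
\end{theorem}

Taking $K$ to be the set of even numbers shows that for some $k$, the $k$-tuples of tetrahedra that tile space do not form a semialgebraic set.

\begin{remark}
The first undecidability theorem for tilings is due to Berger \cite{Ber}. Later work bounded the \emph{number} of tiles: see Ollinger \cite{Oll}, and Demaine and Langerman, who reached three polygons in the plane \cite{DL1} and one polycube in space \cite{DL2}. In these constructions the tiles are nonconvex, and their number of faces grows with the instance. D\v{z}uklevski \cite{Dzu} proved undecidability for convex tiles, but there the number of tiles grows. Yang and Zhang \cite[Problem~2]{YZ} ask whether tiling the plane by translates of a fixed number of convex polygons is decidable. Theorem~\ref{T:main} answers the three-dimensional version of their question negatively, with the simplest possible tiles.
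\end{remark}

\subsection{One tetrahedron}

The tetrahedra known to tile space by themselves are the members of three one-parameter families \cite{Hil,Gol} and two further examples of Sommerville \cite{Som}. This list is conjectured to be complete; see \cite{Edm,BDKS} for partial results on face-to-face tilings. For arbitrary tilings, the main necessary condition is Debrunner's theorem \cite{Deb} that the Dehn invariant
\[
\sum_e \ell_e\otimes\alpha_e \;\in\; \R\otimes_\Q(\R/\Q\pi)
\]
vanishes. Here $\ell_e$ is the length of the edge $e$, and $\alpha_e$ is the dihedral angle along it. This condition leaves infinitely many possible systems of relations among the angles. We reduce to finitely many, and show that each leaves at most one degree of freedom.

\begin{theorem}\label{T:one}
There exist finitely many tetrahedra with algebraic edge lengths, and finitely many semialgebraic one-parameter families of tetrahedra, such that every tetrahedron that tiles space is similar to one of them. The proof gives a terminating procedure for computing such a list.
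\end{theorem}

\begin{theorem}\label{T:Dehn}
Up to similarity, the tetrahedra of Dehn invariant zero lie on countably many algebraic curves. In particular, they contain no two-parameter family.
\end{theorem}

\begin{remark}
Chentouf and Sun found new one-parameter families of Dehn invariant zero, and proved finiteness when the angles span a five-dimensional subspace of $\R/\Q\pi$ \cite{CS1}. They also excluded many tetrahedra of \cite{KKPR} from tiling \cite{CS2}. The model for Theorem~\ref{T:one} is Rao's reduction of the pentagon problem to $371$ systems of angle relations \cite{Rao}.
\end{remark}

\begin{remark}
We do not solve Aristotle's problem. Theorem~\ref{T:one} gives a list of candidates; we have not computed it, and we do not determine which candidates tile. The integer $k$ in Theorem~\ref{T:main} is large, and we have not estimated it.
\end{remark}

\subsection{Strategy of proof}

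A bounded number of tetrahedra cannot hold an arbitrary set of matching rules. We therefore fix the rules once and for all, and store the input in a length.
\begin{enumerate}[\upshape 1.]
\item A theorem of symbolic dynamics supplies one set of Wang tiles, some of them marked, that can place marks at spacing $N$ if and only if $N\notin K$.
\item We turn the Wang tiles into blocks that leave narrow tunnels between them. The tunnels can be filled only by a ruler of length proportional to $N$, and the ruler forces the spacing of the marks (Section~\ref{S:blocks}).
\item We cut each block and the ruler into tetrahedra by coning from a generic point, and prove that in every tiling the tetrahedra reassemble (Section~\ref{S:dissection}).
\end{enumerate}
For one tetrahedron, Schl\"afli's formula bounds the coefficients of the angle relations that a tiling needs (Section~\ref{S:relations}). Two-parameter families are then excluded by the classification in \cite{KKPR} together with inequalities for the mean width (Section~\ref{S:families}).

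\section{Angles along an edge}

In any tiling, we fix for each tile a member of the list and an isometry carrying that member onto the tile. A volume count shows that each bounded set meets only finitely many tiles.

\begin{lemma}\label{L:edge}
In a tiling by tetrahedra, let $e$ be an edge of a tile, and let $\Lambda$ be its line. For all but finitely many $p\in e$, each tile containing $p$ contains it either
\begin{enumerate}[\upshape (i)]
\item in the interior of an edge lying on $\Lambda$, or
\item in the interior of a face whose plane contains $\Lambda$.
\end{enumerate}
The dihedral angles at $p$ of the tiles of the first kind add up to $\pi$ if there is a tile of the second kind, and to $2\pi$ otherwise.
\end{lemma}

\begin{proof}
Discard the points where $e$ meets a vertex, edge, or face whose affine span does not contain $\Lambda$. Near any other point $p$, the plane perpendicular to $\Lambda$ is divided into sectors, one for each tile containing $p$.
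\end{proof}

\begin{lemma}\label{L:derivative}
Let two faces of a moving tetrahedron have outer unit normals $u,u'$ and dihedral angle $\alpha$. Let $m$ be the unit vector in the plane of the first face that is perpendicular to the common edge and points out of that face. Define $m'$ similarly. Then
\[
d\alpha=m\cdot du+m'\cdot du'.
\]
Consequently $\sum_e\ell_e\,d\alpha_e=0$ \textup{(Schl\"afli's formula)}.
\end{lemma}

\begin{proof}
Differentiate $\cos\alpha=-u\cdot u'$, and substitute $u'=-(\cos\alpha)u+(\sin\alpha)m$ and $u=-(\cos\alpha)u'+(\sin\alpha)m'$. For the last statement, use that the sum of $\ell_e m$ over the three edges of a face is $0$.
\end{proof}

\section{Dissections that must be reassembled}\label{S:dissection}

\begin{definition}
Let $Q$ be a polyhedron whose boundary is a triangulated sphere. A \defi{center} of $Q$ is a point lying strictly on the inner side of the plane of every boundary triangle. Call $Q$ \defi{admissible} if it has a center and no two edges of the triangulation with a common vertex are collinear.
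\end{definition}

The centers form a convex open set. A ray from a center $c$ can cross the boundary only outward, so the cones from $c$ over the boundary triangles dissect $Q$. Call these tetrahedra the \defi{pieces}. For a boundary vertex $v$, call the segment $cv$ a \defi{spoke}. For a boundary edge $vv'$, call the triangle $cvv'$ a \defi{fin}, and call its angle at $c$ the \defi{apex angle}. Each fin is a face of two pieces.

Now fix admissible polyhedra $Q_1,\dots,Q_n$, and choose a center for each. A \defi{combination} of angles of the pieces is a formal sum with nonnegative integer coefficients; angles in different positions count as different terms, even if their values agree.

\begin{definition}
The tuple of centers is \defi{generic} if the following hold.
\begin{enumerate}[\upshape (G1)]
\item If a combination of dihedral angles has value $\pi$ or $2\pi$ and involves an angle at some spoke, then it is the sum of all the angles at that spoke, each taken once.
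\item If a combination of face angles has the same value as the apex angle of a fin, then it consists of a single term, which is the apex angle of that fin.
\end{enumerate}
\end{definition}

\begin{lemma}\label{L:generic}
The generic tuples form a dense open subset of the set of all tuples of centers. If the $Q_i$ have rational vertices, then a rational generic tuple can be computed.
\end{lemma}

\begin{proof}
On a compact set of tuples, all angles are bounded below, so only finitely many combinations matter. It suffices therefore to show that no equation forbidden by (G1) or (G2) holds on a nonempty open set. Suppose that one does. Let $c$ be the center belonging to the spoke or fin in question, let $Q$ be its polyhedron, and hold the other centers fixed. Let $\Omega$ be the complement in $\R^3$ of the lines spanned by the boundary edges of $Q$. It is connected.

Consider (G2), for a fin $cvv'$. Each face angle extends to a positive analytic function of $c\in\Omega$, so the equation holds throughout $\Omega$. Let $c$ tend to infinity in a direction not parallel to any edge. Then the apex angles of the fins of $Q$ tend to $0$, and all other face angles have positive limits. Hence the combination involves only apex angles of fins of $Q$. Choose one that occurs, and let $c$ tend to the midpoint of the base of that fin. That term tends to $\pi$, so the angle $vcv'$ must tend to $\pi$ too. Thus the base is $vv'$. By positivity there are no other terms, so the equation was not forbidden.

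Now consider (G1). Differentiate the combination with respect to $c$, using Lemma~\ref{L:derivative}. Only the fins of $Q$ contribute, since the other faces do not move. Let $cvv'$ be a fin, and let $u$ be its outer normal in one of its two pieces; in the other piece the normal is $-u$. Let $\delta_0,\delta,\delta'$ be the differences between the coefficients of the angles of these two pieces along $vv'$, $cv$, $cv'$, respectively. Let $r$ be the distance from $c$ to the line $vv'$. Since the fin rotates about that line, we have $du=r^{-1}(u\cdot dc)\,m_0$, where $m_0$ is the outward normal of $vv'$ within the fin. Hence the fin contributes
\begin{equation}\label{E:fin}
\frac{u\cdot dc}{r}\,\bigl(\delta_0-\delta\cos\angle cvv'-\delta'\cos\angle cv'v\bigr).
\end{equation}
This $1$-form extends analytically to $\Omega$, so the sum of \eqref{E:fin} over all fins vanishes on $\Omega$.

Let $\Lambda$ be the line $vv'$. Let $c$ approach, perpendicularly to $\Lambda$, a point $p\in\Lambda$ that lies on none of the other lines. The only terms that can blow up come from fins based on $\Lambda$, and these have the same factor $(u\cdot dc)/r$ up to sign. So a fixed signed sum of the limits of their second factors is $0$, for every such $p$. In the limit each cosine is $\pm1$, and it changes sign exactly when $p$ passes the corresponding endpoint. By admissibility, only one boundary edge on $\Lambda$ has $v$ as an endpoint. Moving $p$ past $v$ therefore gives $\delta=0$.

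Thus consecutive angles at any spoke of $Q$ have equal coefficients. The angles at a spoke add up to $2\pi$, so a combination as in (G1) contains each of them once and contains nothing else. Again the equation was not forbidden.

Finally, for rational data every angle is the argument of a computable algebraic number, so each of the finitely many relevant equations can be tested exactly. Search through the rational tuples until a generic one is found.
\end{proof}

\begin{proposition}\label{P:reassembly}
Suppose that the centers are generic. Then in every tiling of space by the pieces, the tiles can be grouped into copies of $Q_1,\dots,Q_n$. In particular, the pieces tile space if and only if $Q_1,\dots,Q_n$ do.
\end{proposition}

\begin{proof}
By Lemma~\ref{L:edge} and (G1), no segment of a spoke of a tile lies in the interior of a face of another tile.

Let $T$ be a tile, and let $F=cvv'$ be one of its fins. Then $F$ is covered by faces of tiles on the other side of its plane, and these faces have disjoint interiors. Consider those that overlap $F$ arbitrarily close to $c$. None of them contains an initial segment of $cv$ or $cv'$ in its interior. So each has a vertex at $c$, and their angles there partition the apex angle of $F$. By (G2), there is just one such face. It belongs to a tile $T'$ that is a copy of one of the two pieces having this fin, and the apex of the fin in $T'$ is at $c$.

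Apply Lemma~\ref{L:edge} and (G1) at a point of $cv$ close to $c$. Both $T$ and $T'$ have an edge there. It follows that the edge of $T'$ is also the spoke $cv$, not $cv'$, and that $T'$ is not a copy of the same piece as $T$. Hence the isometries placing $T$ and $T'$ agree on the fin, and they put the two pieces on opposite sides of it. So these isometries are equal.

Any two pieces of $Q_i$ are joined by a chain of fins. Thus if an isometry places one piece of $Q_i$ as a tile, it places all of them. The converse is clear.
\end{proof}

\section{Blocks and rulers}\label{S:blocks}

In this section we prove Theorems~\ref{T:main} and~\ref{T:line}. A \defi{Wang tile} is a unit square with colored sides. A \defi{Wang tiling} assigns such a square to each point of $\Z^2$, without rotation, so that adjacent sides have the same color. We use the following theorem of Durand, Romashchenko, and Shen \cite{DRS} and of Aubrun and Sablik \cite{AS}, which sharpens a theorem of Hochman \cite{Hoc}.

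\begin{theorem}\label{T:simulation}
Let $\Sigma\subset\{0,1\}^\Z$ be the set of sequences avoiding a recursively enumerable set of finite words. There exist a finite set $\calW$ of Wang tiles and a map $\calW\to\{0,1\}$ such that the images of the Wang tilings are exactly the arrays $(i,j)\mapsto x_i$ with $x\in\Sigma$.
\end{theorem}

Fix a recursively enumerable set $K$ of positive integers, and apply Theorem~\ref{T:simulation} to the words $10^{n-1}1$ for $n\in K$. Call a Wang tile \defi{marked} if it maps to $1$. Then
\begin{equation}\label{E:Wang}
N\notin K\iff\text{some Wang tiling is marked exactly on } N\Z\times\Z.
\end{equation}
We may record in the top and bottom colors of each Wang tile whether it is marked. This does not change the Wang tilings, and it makes the marks constant on columns in partial tilings too.

\subsection{Construction}

Define the convex bodies
\begin{align*}
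B&=\{(x,y,z)\in[-10,10]^3: y+z\le14\},\\
R_N&=\{(x,y,z): -10\le x\le 20N-10,\ \ y\le10,\ \ z\le10,\ \ y+z\ge14\}.
\end{align*}
The translates of $B$ by $20\Z^3$ fill space except for disjoint triangular \defi{tunnels} parallel to the $x$-axis. The translates of $R_N$ by $20(N\Z\times\Z\times\Z)$ fill the tunnels.

We enforce matching rules by the usual device of bumps and dents, chosen so that the polyhedra still have centers. A \defi{key} with direction $\mathbf d$ is a triangular pyramid whose base is perpendicular to $\mathbf d$ and contains $\mathbf 0$ in its interior, and whose apex is $\mathbf d/2$. Translate a key so that its base lies inside a face of a body. If it points outward, add it to the body and call it a \defi{spike}. If it points inward, remove it and call it a \defi{dent}.

For each $w\in\calW$, let the \defi{block} $B_w$ be $B$ with the modifications in the first four rows of Table~\ref{Table:keys}. Let the \defi{ruler} be $R_N$ with the modifications in the last two rows. We use a separate key for each color of a vertical side, a separate key for each color of a horizontal side, and three further keys $\kappa_1,\kappa_2,\kappa_3$.

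\begin{table}[ht]
\small
\begin{tabular}{l|c|l|l}
body & direction & spike & dent\\ \hline
block & $(-1,0,0)$ & left color of $w$ at $(-10,0,0)$ & right color of $w$ at $(10,0,0)$\\
block & $(0,-1,0)$ & bottom color of $w$ at $(0,-10,0)$ & top color of $w$ at $(0,10,0)$\\
block & $(0,0,-1)$ & $\kappa_1$ at $(0,0,-10)$ & $\kappa_1$ at $(0,0,10)$\\
marked block & $(0,1,1)$ & $\kappa_2$ at $(0,7,7)$ & \\ \hline
ruler & $(0,1,1)$ & & $\kappa_2$ at $(0,7,7)$\\
ruler & $(-1,0,0)$ & $\kappa_3$ at $(-10,8,8)$ & $\kappa_3$ at $(20N-10,8,8)$
\end{tabular}
\medskip
\caption{The keys, and the points at which they are placed.}
\label{Table:keys}
\end{table}

Choose the keys to have rational vertices and to satisfy the following, for some $\omega>0$.
\begin{enumerate}[\upshape (K1)]
\item The solid angles at the apexes of the keys are distinct and lie in $(\omega,2\omega)$. No apex cone has a nontrivial symmetry.
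\item At each point other than the tip of a spike, every block and ruler has solid angle at least $2\omega$.
\item No three vertices of a face of a block, or of an end face of the ruler, are collinear.
\end{enumerate}
To do so, start with bases similar to one fixed triangle and scaled to give equal solid angles at the apexes. Shrink the bases until (K2) holds with room to spare; this is possible because the solid angles at the other points stay bounded below. Then perturb the bases slightly to obtain (K1), (K3), and rationality. The choice does not depend on $N$.

\begin{lemma}\label{L:admissible}
There exists $N_0$ such that for $N\ge N_0$, the blocks and the ruler are admissible, with triangulations that do not depend on $N$. The ruler has $32$ pieces, and some nonempty open set consists of centers of the ruler for every such $N$.
\end{lemma}

\begin{proof}
The point $\mathbf 0$ is a center of each block, and $(0,8,8)$ is a center of the ruler. Indeed, each lies in the interior of the underlying convex body, and on the axis of every key of that body: behind the base for a spike, and beyond the apex for a dent. As $N$ grows, the conditions imposed on a center by the far end of the ruler only become weaker.

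In a long face of the ruler, the signed area of any three vertices is a nonzero affine function of $N$, so its sign is constant and nonzero for large $N$. Triangulate each face without adding vertices, in the same way for all large $N$. At a vertex of the underlying body, or at the apex of a key, all edges lie in a pointed convex cone. At a corner of the base of a key, one edge is transverse to the face and the others lie in it. Hence no two edges at a vertex are collinear. The ruler has $18$ vertices, so it has $2\cdot18-4=32$ boundary triangles.
\end{proof}

\subsection{Tilings by blocks and rulers}

\begin{lemma}\label{L:dent}
In a tiling by blocks and rulers, let $T$ be a tile placed by a translation. Then each dent of $T$ is filled by a spike with the same key, belonging to a tile that is also placed by a translation.
\end{lemma}

\begin{proof}
At the apex of the dent, the other tiles fill a cone of solid angle less than $2\omega$. By (K1) and (K2), this cone is the cone at the tip of a single spike, and the spike has the same key. Since the cone has no symmetry, the isometry placing the second tile is a translation.
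\end{proof}

\begin{proposition}\label{P:blocks}
If $N\notin K$, then the blocks and the ruler tile space by translations. If $N\in K$, then they do not tile space at all.
\end{proposition}

\begin{proof}
Suppose that $N\notin K$. Choose a Wang tiling $w(i,j)$ as in \eqref{E:Wang}. For all $i,j,l\in\Z$, translate $B_{w(i,j)}$ by $20(i,j,l)$, and translate the ruler by $20(Ni,j,l)$. The underlying convex bodies tile space, and the spikes and dents match in pairs.

Conversely, suppose that a tiling is given. If it contains a block, apply an isometry so that this block is in standard position. By Lemma~\ref{L:dent} and induction, there is a block placed by the translation $20(i,j,l)$ for all $i,j,l\ge0$. Call these blocks the \defi{grid}. The grid blocks with $l=0$ form a Wang tiling of a quadrant.

We claim that the tiling contains a ruler. If not, it contains a block, and hence a grid. Choose a point in a tunnel, deep inside the octant and outside all grid blocks. It belongs to some other block. That block contains a ball of radius $7$, which must then lie in a tunnel. But the tunnels have width less than $14$.

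Now put a ruler in standard position. By Lemma~\ref{L:dent} for $\kappa_3$, there is a ruler placed by the translation $20(Ni,0,0)$ for every $i\ge0$. By Lemma~\ref{L:dent} for $\kappa_2$, there is a marked block placed by each of these translations. Form the grid from the first of these blocks; it contains the others, since distinct tiles do not overlap. If $N\nmid i$, then the grid block at $20(i,0,0)$ is unmarked, for otherwise its spike $\kappa_2$ would penetrate a ruler. So our Wang tiling of the quadrant is marked exactly in the columns whose index is divisible by $N$. Shift it by $-(Nm,m)$, and let $m\to\infty$ along a subsequence for which the shifts converge. The limit is a Wang tiling as in \eqref{E:Wang}, so $N\notin K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $K$ be recursively enumerable but not recursive. Given $N\ge N_0$, use Lemma~\ref{L:generic} to compute rational generic centers for the blocks and the ruler. Form the pieces and clear denominators. By Lemma~\ref{L:admissible}, the number $k$ of pieces is independent of $N$. By Propositions~\ref{P:reassembly} and~\ref{P:blocks}, the pieces tile by translations if $N\notin K$, and do not tile at all if $N\in K$. An algorithm for either tiling problem would therefore decide $K$.
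\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:line}]
By Lemmas~\ref{L:admissible} and~\ref{L:generic} and the Baire category theorem, one tuple of centers is generic for all integers $N\ge N_0$ at once. Let $\calS(t)$ be the resulting list of pieces, with $t$ in place of $N$. Only the $32$ pieces of the ruler can depend on $t$. Apply Propositions~\ref{P:reassembly} and~\ref{P:blocks}.
\end{proof}

\section{Bounding the angle relations}\label{S:relations}

We turn to a single tetrahedron. Let $X\subset\R^6$ be the open cone of edge length vectors $\ell=(\ell_e)$ of nondegenerate labeled tetrahedra. It is semialgebraic, as are the functions $\cos\alpha_e$ on it. Write $\alpha=(\alpha_e)$. A \defi{relation} is a vector $\nu\in\Z_{\ge0}^6$ with $\nu\cdot\alpha=2\pi$. For the facts about semialgebraic sets used below, see \cite{BCR}.

The next lemma is the linear programming criterion of \cite[\S2.3]{CS2}.

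\begin{lemma}\label{L:average}
If a tetrahedron tiles space, then there exist relations $\nu_1,\dots,\nu_r$ with $r\le6$, and real numbers $w_j>0$, such that
\begin{equation}\label{E:cone}
\ell=w_1\nu_1+\dots+w_r\nu_r.
\end{equation}
\end{lemma}

\begin{proof}
At a point as in Lemma~\ref{L:edge}, let $m_e$ count the tiles in which the point lies on the edge labeled $e$. Then $m$ or $2m$ is a relation, and only finitely many vectors $m$ can occur. In the ball of radius $\rho$, let $\lambda_m$ be the total length of the set of points with a given $m$, and let $n$ be the number of tiles. Then $\sum_m\lambda_m m=n\ell+O(\rho^2)$, and $n$ grows like $\rho^3$. So $\ell$ lies in the cone generated by the relations, since that cone is closed. Apply Carath\'eodory's theorem.
\end{proof}

The dihedral angles of space-filling tetrahedra are not bounded below \cite{Gol}, so compactness does not give the following bound.

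\begin{proposition}\label{P:bound}
There is a computable constant $C$ such that whenever \eqref{E:cone} holds with $\ell\in X$, $r\le6$, and all $w_j>0$, every entry of every relation $\nu_j$ is at most $C$.
\end{proposition}

\begin{proof}
For $0\le\theta\le2\pi$, put $\sigma(\theta)=8\sin(\theta/8)$ and $\tau(\theta)=8\tan(\theta/8)$. Then
\[
\theta/2\le\sigma(\theta)\le\theta\le\tau(\theta)\le2\theta,
\]
and both $\sigma(\theta)$ and $\tau(\theta)$ are asymptotic to $\theta$ as $\theta\to0$.

A \defi{pattern} is an $r\times6$ matrix $(\nu_{je})$ with entries in $\Z_{\ge0}\cup\{*\}$, having at least one star. Fix a pattern. Let $E_j$ be the set of starred positions in row $j$, and put
\[
f_j=2\pi-\sum_{e\notin E_j}\nu_{je}\alpha_e.
\]
Let $Y$ be the set of choices of $\ell\in X$, of $w_j>0$, and of positive \emph{real} values for the stars, such that \eqref{E:cone} holds and each row satisfies the following: if $E_j=\emptyset$, then $f_j=0$; otherwise $f_j>0$ and
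\begin{equation}\label{E:relax}
\sum_{e\in E_j}\nu_{je}\,\sigma(\alpha_e)\le\tau(f_j),\qquad
\sigma(f_j)\le\sum_{e\in E_j}\nu_{je}\,\tau(\alpha_e).
\end{equation}
Any genuine solution of \eqref{E:cone} that fits the pattern gives a point of $Y$. Moreover, $Y$ is semialgebraic, with a computable description: apply the addition formula for $\tan(\theta/8)$ to one angle at a time, checking that the partial sums do not exceed $2\pi$.

We claim that the smallest starred entry is bounded on $Y$. If not, there is a semialgebraic arc in $Y$, with parameter $s\to0^+$, on which all starred entries are at least $1/s$. Its coordinates are convergent Puiseux series in $s$. So are the $\alpha_e$ and $f_j$, since they are obtained from bounded Puiseux series by applying $\arctan$. If a positive Puiseux series $g$ has leading exponent $a$, then $sg'=(a+o(1))g$.

Consider a row $j$ with a star. Let $b\ge0$ be the leading exponent of $f_j$, and put $\Theta=\sum_{e\in E_j}\nu_{je}\alpha_e$. For $e\in E_j$, the first inequality in \eqref{E:relax} gives $\alpha_e\le4sf_j$, so the leading exponent of $\alpha_e$ is at least $b+1$. Therefore
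\[
s\sum_e\nu_{je}\alpha_e'
=\sum_{e\in E_j}\nu_{je}\,s\alpha_e'-sf_j'
\;\ge\;(b+1-o(1))\,\Theta-(b+o(1))f_j.
\]
The second inequality in \eqref{E:relax} gives $\Theta\ge(1-o(1))\sigma(f_j)$. If $b>0$, then $\sigma(f_j)\sim f_j$; in any case $\sigma(f_j)\ge f_j/2$. So the right side is positive for small $s$. For a row with no star, $\sum_e\nu_{je}\alpha_e'=-f_j'=0$. Adding the rows with weights $w_j$ yields $\sum_e\ell_e\alpha_e'>0$, contradicting Lemma~\ref{L:derivative}. This proves the claim, and quantifier elimination computes a bound.

Start with the finitely many patterns having entries in $\{0,*\}$. In each, replace one star by a positive integer not exceeding the bound for that pattern, in all possible ways, and repeat. After at most $36$ rounds no stars remain. Every genuine solution appears among the finitely many resulting matrices.
\end{proof}

\section{Excluding two-parameter families}\label{S:families}

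\begin{proposition}\label{P:dimension}
Let $L\subset\R^6$ be a subspace defined over $\Q$, and let $A$ be a translate of $L^\perp$ by a vector in $(\Q\pi)^6$. Then the set of tetrahedra with $\ell\in L$ and $\alpha\in A$, up to scaling, is semialgebraic of dimension at most $1$.
\end{proposition}

\begin{proof}
The set is a union of connected components of a semialgebraic set, defined by $\ell\in L$ and finitely many equations $\cos(\nu\cdot\alpha)=1$ with $\nu\in\Z^6$. Suppose that it contains a two-dimensional cell. A tetrahedron is determined up to similarity by $\ell$, and also by $\alpha$. So the cell injects continuously into both $\mathbb P(L)$ and $A$. Hence $\dim L$ is $3$ or $4$.

If $\dim L=4$, then the image of the cell is open in the plane $A$, so points of $(\Q\pi)^6$ are dense in it. But by \cite[Theorem~1.8]{KKPR}, the angle vectors in $(\Q\pi)^6$ of tetrahedra lie in a finite union of lines and points. This is a contradiction.

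So $\dim L=3$, and the cell is open in $\mathbb P(L)$. Let $U$ be the component of $L\cap X$ containing it. By analyticity, $\alpha\in A$ throughout $U$. The linear form
\begin{equation}\label{E:mu}
\mu(v)=\sum_e v_e\,(1-\theta_e/\pi)\qquad(v\in L)
\end{equation}
is the same for all $\theta\in A$. In particular, we may compute it using any limit of angle vectors of tetrahedra in $U$. Let $a_1,\dots,a_4$ be the perimeters of the faces, and let $b_1,b_2,b_3$ be the lengths of the three cycles through all four vertices. These too are linear forms on $L$.

\smallskip
\emph{Step 1: $U$ is a polyhedral cone.}
The mean width of a tetrahedron is $\frac1{4\pi}\sum_e\ell_e(\pi-\alpha_e)$, and that of a planar convex set is a quarter of its perimeter \cite{Sch}. Here the perimeter of a segment is twice its length. Thus $\mu$ is four times the mean width on $U$. We claim that on $U$,
\begin{equation}\label{E:Crofton}
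a_i<\mu<b_k\qquad\text{for all $i$ and $k$.}
\end{equation}
The first inequality holds because mean width is strictly monotone. For the second, project a cycle to a line. The length of the projected path is at least twice the width in that direction, with strict inequality for a nonempty open set of directions. Averaging over directions gives $b_k/2>\mu/2$.

A point of the boundary of $U$ in $L$ is the distance vector of four coplanar points. By continuity, $\mu$ is the perimeter of their convex hull, which is some $a_i$ or $b_k$. So the convex set defined in $L$ by \eqref{E:Crofton} contains $U$ and misses its boundary. Hence it equals $U$. Since $\overline U$ lies in the nonnegative orthant, it has at least three two-dimensional faces, which we call \defi{sides}.

\smallskip
\emph{Step 2: the configurations on a side.}
Take a point $\ell$ in the relative interior of a side, and consider the four coplanar points that it describes. Suppose that no three are collinear. As we approach $\ell$ from $U$, the dihedral angles tend to $0$ on the edges of the convex hull, and to $\pi$ on the other edges. By \eqref{E:mu}, the form $\mu$ equals some $a_i$ or $b_k$ on all of $L$. This contradicts \eqref{E:Crofton}.

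So three of the points are collinear. Then some cycle runs once around the convex hull, so $b_k-\mu$ vanishes at $\ell$, and hence on the whole side. Each of the three forms $b_k-\mu$ vanishes on at most one side. Therefore there are exactly three sides, and exactly one of these forms vanishes at $\ell$. If two of the points coincided, or if all four were collinear, then two cycles would have length $\mu$. Thus one point lies strictly inside an edge of the nondegenerate triangle formed by the others.

\smallskip
\emph{Step 3: the limiting angles.}
Label the points so that $3$ lies strictly between $1$ and $2$. Approach $\ell$ along $\ell+sv$, with $v\in U$ and $s\to0^+$. Let $z_j$ and $r_j$ be the height and radius of vertex $j$, in cylindrical coordinates about the line $12$ with origin at vertex $1$. Then $z_j$ and $r_j^2$ are analytic at $s=0$. We have $r_4(0)>0$, and Heron's formula shows that $r_3^2$ has a simple zero. The identity
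\[
\ell_{34}^2=(z_3-z_4)^2+r_3^2+r_4^2-2r_3r_4\cos\alpha_{12}
\]
shows that $r_3\cos\alpha_{12}$ is analytic. It vanishes at $s=0$, so $\cos\alpha_{12}=O(\sqrt s)$. The face $123$ therefore becomes perpendicular to the face $124$, while the faces $134$ and $234$ fold onto $124$. So
\[
\alpha_{12},\alpha_{13},\alpha_{23}\to\pi/2,\qquad \alpha_{14},\alpha_{24}\to0,\qquad\alpha_{34}\to\pi.
\]
By \eqref{E:mu}, the form $\mu$ is the average of the perimeter of $124$ and the length of the cycle $1324$. Doing this for each side, and renumbering the $a_i$, we obtain
\begin{equation}\label{E:midpoints}
\mu-a_k=b_k-\mu\quad\text{on $L$, for $k=1,2,3$.}
\end{equation}
The three faces occurring here are distinct, because the three forms vanish on different sides.

\smallskip
\emph{Step 4: a contradiction.}
Return to the planar configuration of Step~3, say on the side where $\mu=a_1=b_1$. Put $p=\ell_{13}$, $q=\ell_{23}$, $x=\ell_{14}$, $y=\ell_{24}$, $z=\ell_{34}$, so that $\mu=p+q+x+y$. Let $\phi_1,\phi_2$ be the angles at $1,2$ of the triangle $124$. Apply the half-angle formulas to the triangles $134$ and $234$, whose angles at $3$ are supplementary, and then to $124$. This gives
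\[
\frac{p+z-x}{p+x-z}\cdot\frac{q+z-y}{q+y-z}
=\tan\frac{\phi_1}2\,\tan\frac{\phi_2}2
=\frac{x+y-p-q}{x+y+p+q}.
\]
After clearing denominators, this says that
\[
\mu\,(b_2-\mu)(b_3-\mu)=(\mu-a_2)(\mu-a_3)(\mu-a_4).
\]
The factors $b_2-\mu$ and $b_3-\mu$ are nonzero by Step~2, so \eqref{E:midpoints} gives $a_4=0$. This is impossible, since the four points are distinct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Dehn}]
Given a tetrahedron, let $L$ be the real span of $\{\nu\in\Q^6:\nu\cdot\alpha\in\Q\pi\}$, and let $A=\alpha+L^\perp$. Then $A$ contains a point of $(\Q\pi)^6$, and the Dehn invariant vanishes if and only if $\ell\in L$. There are countably many such pairs $(L,A)$. Apply Proposition~\ref{P:dimension} to each.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:one}]
Let $C$ be as in Proposition~\ref{P:bound}. For each set of at most six vectors $\nu_j\in\{0,\dots,C\}^6$, consider the tetrahedra with $\sum_e\ell_e=1$ such that $\nu_j\cdot\alpha=2\pi$ for all $j$ and $\ell$ lies in the span of the $\nu_j$. By Lemma~\ref{L:average} and Proposition~\ref{P:bound}, every tetrahedron that tiles space is similar to a member of one of these finitely many sets. Each set is semialgebraic, with a computable description over $\Q$. By Proposition~\ref{P:dimension}, each has dimension at most $1$. Cylindrical algebraic decomposition splits their union into finitely many algebraic points and semialgebraic arcs.
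\end{proof}

\end{document}
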